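\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\uC}{\underline{C}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The Indirect Cost of Information without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For smooth direct costs of information with a quadratic lower bound, the sequentially minimized \emph{indirect cost} is known to be uniformly posterior separable exactly when the direct cost favors incremental evidence. We prove this equivalence with no smoothness or continuity assumption, and we find the exact lower bound that it needs. With two states, it is enough that no information can be produced for free. With three or more states, the quadratic bound is sharp: under every subquadratic bound the equivalence is false, and incremental learning can cost any multiple of the optimum. We also list all uniformly posterior separable costs generated by prior independent direct costs.
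\end{abstract}

\section{Introduction}

A decision maker rarely has to buy information in one piece. She can run a cheap experiment, look at the result, and choose the next one. \citet{Z} calls the price of a single experiment its \emph{direct cost}, and the lowest expected bill for reproducing it sequentially its \emph{indirect cost}. That paper has two main theorems. The first identifies indirect costs with monotone and sub-additive costs. The second says that an indirect cost is uniformly posterior separable if and only if the direct cost \emph{favors incremental evidence}: learning by small steps has a path independent cost, and no experiment undercuts it.

The second theorem, including its current form in \citet{BZ}, rests on two assumptions. The direct cost must be approximately quadratic on small experiments, and it must exceed a multiple of the variance of the posterior. We ask two questions. Does the link between uniform posterior separability and incremental learning depend on smoothness? How costly must information be for the link to hold?

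Our first main result, Theorem~\ref{thm:1}, removes smoothness. The equivalence holds for every monotone direct cost with a quadratic lower bound. The cost may be discontinuous, and the potential of the indirect cost may have kinks. If there are two states, or if forgetting is of no use to the decision maker, the quadratic bound can also be dropped. It is then enough that no information can be produced for free.

One would like this last statement to hold in general. Our second main result, Theorem~\ref{thm:2}, shows that it does not, and locates the threshold exactly. Suppose that the indirect cost charges at least $\omega(r)$ for a belief movement of size $r$. With three or more states, this guarantees the equivalence if and only if $\limsup_{r\to0}\omega(r)/r^2>0$. Below the threshold, there are uniformly posterior separable costs for which a discount on a single experiment lowers the indirect cost of all experiments in the same proportion. Incremental learning can then be arbitrarily wasteful.

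We then apply the method to prior independent direct costs, again with no regularity assumption. The uniformly posterior separable costs they generate are exactly the sums of Wald costs over disjoint pairs of states (Theorem~\ref{thm:3}).

\subsection{Related Literature}

Uniformly posterior separable costs \citep{CDL} generalize the mutual information cost of \citet{S}. \citet{MS} derive them from sequential sampling of a diffusion. \citet{HW} study when gradual learning is optimal for divergence based flow costs, and \citet{LL} derive large-scale costs from repeated sampling of a fixed experiment.

The closest work is \citet{BZ}, which develops the framework of \citet{Z}. We borrow their notion of the cost of incremental learning. Their Theorem~3 bounds the indirect cost using quadratic approximations of the direct cost, called kernels, and shows that optimization preserves kernels. Their Theorem~4 is the equivalence for locally quadratic direct costs and strongly convex $C^2$ potentials. Their Theorem~2 shows that suitably differentiable indirect costs are uniformly posterior separable. Their Theorem~6, like Proposition~1 of \citet{Z}, singles out the two-state Wald cost under positivity and smoothness conditions. We extend these results to costs that have no kernel. The idea of bounding an indirect cost from below by a localized potential is also theirs.

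Theorem~\ref{thm:2} uses extremal convex functions. \citet{J} and \citet{Br} showed, using the rigidity of polyhedral functions, that these are dense in dimension two and above. We build on the same rigidity to construct extremal functions whose modulus of convexity exceeds any given subquadratic one.

\medskip
Section~\ref{sec:model} sets up the model. Section~\ref{sec:char} states the characterization and its extensions, and Section~\ref{sec:impl} gives applications. Proofs are in the appendix.

\section{Model}\label{sec:model}

\subsection{The direct and indirect cost of information}

The state space $X$ is finite. Let $\Omega$ be the set of full support beliefs, viewed as an open convex subset of $\R^d$ with $d=|X|-1\ge1$. Its diameter is less than $2$. An \emph{information structure} is a probability measure $\pi$ with compact support in $\Omega$, and $\I$ is the set of these.\footnote{The differentiability assumption of \citet{Z} also concerns only interior beliefs. We make no claim about posteriors on the boundary of the simplex.} Its prior is $\mu_\pi=\E_\pi[\nu]$, and it is \emph{informative} if $\pi\neq\delta_{\mu_\pi}$. For continuous $G:\Omega\to\R$, write
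\[
C_G(\pi)=\E_\pi[G(\nu)]-G(\mu_\pi),\qquad V(\pi)=\E_\pi\|\nu-\mu_\pi\|^2,\qquad
\sigma_{\mu,y}=\tfrac12\delta_{\mu+y}+\tfrac12\delta_{\mu-y}.
\]
The Blackwell order is $\pi'\le\pi$ if $\E_{\pi'}[G]\le\E_\pi[G]$ for all convex $G$. A statement about costs holds \emph{near} a belief $p$ if it holds for all structures supported in some neighborhood of $p$.

\begin{defi}
A \textbf{direct cost} is a map $C:\I\to[0,\infty]$ that vanishes at every $\delta_\mu$ and is finite near every belief.
\end{defi}

A \emph{plan} for $\pi$ is a finite sequence $\delta_{\mu_\pi}=\lambda_0,\lambda_1,\dots,\lambda_T=\pi$ in $\I$ with two kinds of steps. An \emph{acquisition} runs some $\sigma\in\I$ on a mass $a\in[0,\lambda_t(\{\mu_\sigma\})]$. It yields $\lambda_{t+1}=\lambda_t+a(\sigma-\delta_{\mu_\sigma})$ and costs $aC(\sigma)$. A \emph{disposal} yields any $\lambda_{t+1}\le\lambda_t$ and is free.

\begin{defi}
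The \textbf{indirect cost} $\phi(C)(\pi)$ is the infimum of the total cost of plans for $\pi$.
\end{defi}

We compute indirect costs with the following tool. It is a Hahn--Banach argument of the kind used for martingale inequalities \citep[e.g.,][]{BN}, and we claim no novelty for it.

\begin{lem}\label{lem:dual}
$\phi(C)$ is finite, and $\phi(C)(\pi)=\sup\{C_G(\pi): G\text{ convex},\ C_G\le C\}$.
\end{lem}

The inequality $\ge$ is a telescoping sum. It applies equally to richer belief processes in compact subsets of $\Omega$, such as the Markov chains of \citet{Z}. Allowing them would therefore not change $\phi$.

\subsection{Incremental evidence}

A cost $C$ is \emph{monotone} if $\pi'\le\pi$ implies $C(\pi')\le C(\pi)$. For direct costs this is a normalization, since replacing $C(\pi)$ by $\inf_{\pi''\ge\pi}C(\pi'')$ does not change $\phi(C)$. A cost is \emph{positive} if it is nonzero on every informative structure. It is \emph{posterior separable} if it has the form $\E_\pi[D(\nu\|\mu_\pi)]$ for some real function $D$. It is \emph{uniformly posterior separable} (UPS) if it equals $C_H$ for some convex potential $H:\Omega\to\R$.

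Given an open cover $\mathcal O$ of $\Omega$, let $C_{\mathcal O}(\pi)=C(\pi)$ if $\pi$ is supported in a member of $\mathcal O$, and $C_{\mathcal O}(\pi)=\infty$ otherwise. The \emph{incremental cost} $\uC=\sup_{\mathcal O}\phi(C_{\mathcal O})$ is the cost of learning by arbitrarily small steps. Clearly $\uC\ge\phi(C)$. Call a convex $G$ \emph{locally below} $C$ if $C_G\le C$ near every belief. Lemma~\ref{lem:dual}, applied to each $C_{\mathcal O}$, gives
\begin{equation}\label{eq:inc}
\uC(\pi)=\sup\{C_G(\pi): G\text{ is locally below }C\}.
\end{equation}

\begin{defi}\label{def:fie}
$C$ \textbf{favors incremental evidence} if 1) $\uC$ is UPS, and 2) $C\ge\uC$.
\end{defi}

These are the two conditions of \citet{Z}, stated without derivatives. The first is path independence, and replaces the requirement that the kernel be a Hessian.

\section{Characterization}\label{sec:char}

We say that \emph{forgetting has no value} for $C$ if $\phi(C)$ is unchanged when only the last step of a plan may be a disposal.

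\begin{thm}\label{thm:1}
Let $C$ be a monotone direct cost that satisfies one of the following:
\begin{enumerate}
\item[(a)] $C\ge mV$ for some $m>0$;
\item[(b)] $\phi(C)$ is positive and $|X|=2$;
\item[(c)] $\phi(C)$ is positive and forgetting has no value.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\phi(C)\text{ is UPS}\iff C\text{ favors incremental evidence},
\end{equation}
and in that case $\phi(C)=\uC$.
\end{thm}

The content of the theorem is the direction $\Rightarrow$. Earlier proofs compare the kernel of $C$ with the Hessian of the potential $H$, and here neither need exist. We instead take any $G$ locally below $C$ and cut it off outside a small ball. We then subtract a convex function that absorbs the cutoff errors and the effect of long jumps. The result lies below $C$ globally, but it is not convex. Mixing it with $H$ restores convexity, and this forces $H-G$ to be convex on the ball.

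Some positivity is needed even with two states. If $C=0$ at one prior and $C=V$ at all others, then $\phi(C)=0$ while $\uC=V$. The next theorem says exactly how much is needed.

\begin{thm}\label{thm:2}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and vanish exactly at $0$. The equivalence \eqref{eq:main} holds for all monotone direct costs with
\begin{equation}\label{eq:omega}
\phi(C)(\pi)\ge\E_\pi\big[\omega(\|\nu-\mu_\pi\|)\big]\qquad\forall\pi\in\I
\end{equation}
if and only if $|X|=2$ or $\limsup_{r\to0}\omega(r)/r^2>0$.

In the remaining case, for every $N>1$ there is a finite, monotone and posterior separable $C$ satisfying \eqref{eq:omega} such that $\phi(C)$ is UPS and $\uC\ge N\phi(C)$.
\end{thm}

Call $F$ a \emph{summand} of $H$ if $F$ and $H-F$ are both convex. Call a convex $H$ \emph{extremal} if each summand is a multiple of $H$ plus an affine function. If $H$ is extremal and strictly convex, and $C$ is at most a multiple of $C_H$, then Lemma~\ref{lem:dual} gives
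\begin{equation}\label{eq:kappa}
\phi(C)=\kappa\, C_H,\qquad \kappa=\inf_{\pi\text{ informative}}C(\pi)/C_H(\pi).
\end{equation}
So the best bargain anywhere sets the price of all information, even if that bargain is a long jump. The main work is to show that such potentials exist arbitrarily close to the quadratic bound.

\begin{lem}\label{lem:ext}
Let $|X|\ge3$, and let $\omega$ be as in Theorem~\ref{thm:2} with $\omega(r)=o(r^2)$. There is an extremal $H$ with $C_H(\pi)\ge\E_\pi[\omega(\|\nu-\mu_\pi\|)]$ for all $\pi$.
\end{lem}

Two states are special in a second way: path independence is automatic. This extends the two-state formula of \citet{MS} from diffusions to arbitrary direct costs.

\begin{prop}\label{prop:two}
Let $|X|=2$. If $\uC$ is finite near every belief, then it is UPS. Hence $C$ favors incremental evidence if and only if $C\ge\uC$.
\end{prop}

\subsection{(Uniform) posterior separability}

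\citet{Z} also shows that a posterior separable indirect cost with a smooth divergence is UPS. This fails for general divergences, as the minimal likelihood ratio cost of \citet{BZ} shows. The exact condition is that $D(\cdot\|\mu)$ has no kink at $\mu$ for almost every $\mu$. No continuity in the prior is required.

\begin{prop}\label{prop:ps}
A posterior separable indirect cost $S$ is UPS if and only if, for almost every $\mu$ and every direction $v$, $\ \liminf_{r\downarrow0}S(\sigma_{\mu,rv})/r=0$.
\end{prop}

\subsection{A pointwise test}

Definition~\ref{def:fie} can often be checked one belief at a time. For a unit vector $v$, let $y_\perp$ be the component of $y$ orthogonal to $v$. For informative $\pi$, let
\[
\Lambda_v(\pi)=\E_\pi\big[\|(\nu-\mu_\pi)_\perp\|^2+\|\nu-\mu_\pi\|^4\big]\big/V(\pi).
\]
This is small when nearly all the variance comes from short moves along $v$. The best price of such evidence at $p$ is
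\[
b(p,v)=\lim_{\eta\downarrow0}\ \inf\{C(\pi)/V(\pi):\ \mu_\pi=p,\ \Lambda_v(\pi)\le\eta\}.
\]
Define $b_*(p,v)\le b(p,v)$ in the same way, with $\|\mu_\pi-p\|\le\eta$ in place of $\mu_\pi=p$.

\begin{prop}\label{prop:point}
Suppose that $C\ge mV$ for some $m>0$, that $b$ is locally bounded, and that $b(p,\cdot)=b_*(p,\cdot)$ for almost every $p$. For convex $H$, we have $\phi(C)=C_H$ if and only if
\[
C\ge C_H\quad\text{and}\quad b(p,v)=\tfrac12v^TD^2H(p)v\ \text{ for almost every $p$ and all unit $v$}.
\]
Moreover, if $\phi(C)$ is posterior separable, then it is UPS.
\end{prop}

If $C$ is monotone and locally characterized by a matrix $B(\mu)$, as in Assumption~1 of \citet{Z}, then $b=b_*=v^TB(p)v$. So Proposition~\ref{prop:point} contains Theorem~2 of that paper on $\I$. It involves only the cheapest small experiments in each direction, whereas a kernel fixes the price of all small experiments.

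\subsection{Path dependent indirect costs}

With three or more states, incremental learning can be optimal without being path independent. Under two-sided quadratic bounds, the characterization extends to this case.

\begin{prop}\label{prop:inv}
Let $C$ be monotone with $C\ge mV$ for some $m>0$, and suppose that near each belief $C$ is at most a multiple of $V$. Then $\underline{\phi(C)}=\uC$. Consequently, for any indirect cost $S$ with $\underline S=S$,
\[
\phi(C)=S\iff C\ge S\ \text{ and }\ \uC=S.
\]
\end{prop}

For an example, let $S$ be the supremum of $C_G$ over convex $G$ with Laplacian at most $2$. It equals $V$ on binary structures and $V/d$ on uniform distributions on spheres, so it is not UPS when $d\ge2$. The mean value inequality shows that any $G$ locally below $S$ has Laplacian at most $2$. Hence $\underline S=S$.

\section{Implications}\label{sec:impl}

\subsection{Mutual information}

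Mutual information is $I=C_H$ with $H(\nu)=\sum_i\nu_i\log\nu_i$, and it satisfies $I\ge V/2$. So condition (a) is automatic for any direct cost that generates it. By Theorem~\ref{thm:1}, for every monotone direct cost,
\[
\phi(C)=I\iff C\ge I=\uC.
\]
Thus any technology that generates mutual information, however irregular, can do so by arbitrarily small steps.

\subsection{Prior independent direct cost}

A direct cost is \emph{prior independent} if it takes the same value on any two structures that the same experiment $(P^i)_{i\in X}$ induces at different priors.

\begin{thm}\label{thm:3}
A UPS cost $C_H$ is the indirect cost of some prior independent direct cost if and only if, up to an affine function,
\begin{equation}\label{eq:wald}
H(\nu)=\sum_{\{i,j\}\in\mathcal P}\alpha_{ij}\,(\nu_i-\nu_j)\log\frac{\nu_i}{\nu_j},
\end{equation}
where $\mathcal P$ is a possibly empty set of disjoint pairs of states and $\alpha_{ij}>0$.
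\end{thm}

Each term is the Wald cost of \citet{MS} for one pair. The theorem assumes neither monotonicity, smoothness nor positivity. With three or more states, the nonzero costs in \eqref{eq:wald} were excluded by the positivity assumption of earlier results. They arise when the decision maker can find out for free which pair is relevant, and must then sample to tell its two states apart.

\section{Summary}

Smoothness plays no role in the equivalence between uniform posterior separability and favoring incremental evidence. The quadratic lower bound can be relaxed to positivity when there are two states or when forgetting has no value. In general it cannot be relaxed to any subquadratic bound. Prior independent direct costs generate no UPS costs other than sums of Wald costs over disjoint pairs.

\appendix
\section{Proofs in Sections~\ref{sec:model} and~\ref{sec:char}}

Throughout, $K$ is a positive constant that may change from line to line, and $B_r$ is the open ball of radius $r$ around a given belief $p$. A \emph{tangent} of a convex function is a supporting affine function. We use two standard facts.
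\begin{itemize}
\item[(F1)] Suppose that a family of convex functions has $\sup_GC_G(\pi)<\infty$ for each binary $\pi$. After subtracting tangents at a fixed point, the family is pointwise bounded. It is then equi-Lipschitz on compact sets and relatively compact for locally uniform convergence \citep[Theorems 10.6 and 10.9]{R}.
\item[(F2)] (Schwarz.) A continuous $G$ is convex if $\limsup_{r\to0}C_G(\sigma_{\mu,rv})/r^2\ge0$ for all $\mu$ and $v$.
\end{itemize}

\subsection{Key lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $S=\phi(C)$. It is monotone and at most $C$. Running a plan on part of an atom gives
\begin{equation}\label{eq:sub}
S\big(\lambda+a(\sigma-\delta_{\mu_\sigma})\big)\le S(\lambda)+aS(\sigma)\qquad\text{for }0\le a\le\lambda(\{\mu_\sigma\}).
\end{equation}
Given $\pi$ and a fine cubic grid, we can pool the mass in each cube or spread it to the vertices. This gives finitely supported $\pi^-\le\pi\le\pi^+$, which converge to $\pi$ as the mesh vanishes.

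\emph{Finiteness.} The structure $\pi^+$ is obtained by finitely many binary splits, so it suffices to treat binary $\pi$. Parametrize its line so that its posteriors are $s_0<s_1$. Run a symmetric random walk $Z_t$ from $\mu_\pi$, absorbed slightly outside $[s_0,s_1]$. By compactness, every step has finite cost if the mesh is small. For $s\in[s_0,s_1]$, $\E|Z_T-s|$ converges uniformly to $\E|Z_\infty-s|>\E_\pi|\nu-s|$. For other $s$, we have $\E|Z_T-s|\ge|\mu_\pi-s|=\E_\pi|\nu-s|$. So the law of $Z_T$ dominates $\pi$ for large $T$.

\emph{Lower bound.} Let $G$ be convex with $C_G\le C$. No step raises $\E_{\lambda_t}[G]$ by more than its cost. Hence $C_G\le S$.

\emph{Separation at one prior.} Fix $\mu$, and let $\I_\mu$ be the set of structures with prior $\mu$. By \eqref{eq:sub}, $S$ is convex on $\I_\mu$. For $\pi_a=a\pi+(1-a)\delta_\mu$, \eqref{eq:sub} also gives $S(\pi)\le S(\pi_a)+(1-a)S(\pi)$. So $S(\pi_a)=aS(\pi)$, as in Lemma~1 of \citet{Z}.

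Let $\mathcal V$ be the space of compactly supported signed measures on $\Omega$ that annihilate affine functions, ordered by integrals of convex functions. Each $\xi\in\mathcal V$ equals $a(\pi-\pi')$ with $\pi,\pi'\in\I_\mu$: add a common atom to its positive and negative parts. Hence
\[
s(\xi)=\inf\{aS(\pi):\ a>0,\ \pi\in\I_\mu,\ \xi\le a(\pi-\delta_\mu)\}
\]
is finite. It is sublinear, and it vanishes when $\xi\le0$. If $\lambda-\delta_\mu\le a(\pi-\delta_\mu)$, then $\lambda_t\le\pi_{ta}$ for small $t$, so $S(\lambda)\le aS(\pi)$. Thus $s(\lambda-\delta_\mu)=S(\lambda)$ for $\lambda\in\I_\mu$.

Given $\lambda\in\I_\mu$, the Hahn--Banach theorem yields a linear $L\le s$ with $L(\lambda-\delta_\mu)=S(\lambda)$. Let $\beta_i$ be barycentric coordinates for an affine basis $z_0,\dots,z_d\in\Omega$, and put $G(\nu)=L(\delta_\nu-\sum_i\beta_i(\nu)\delta_{z_i})$. Then $L(\xi)=\int G\dd\xi$ for finitely supported $\xi$. Since $L$ preserves order, $G$ is convex, and the bounds $\pi^\pm$ give $L(\pi-\delta_\mu)=C_G(\pi)$ on all of $\I_\mu$. After subtracting a tangent, $G$ belongs to
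\[
\mathcal K=\{G\text{ convex}:\ G\ge0=G(\mu),\ C_G\le S\text{ on }\I_\mu\},
\]
and $C_G(\lambda)=S(\lambda)$. By \eqref{eq:sub}, $C_G(\sigma)\le C(\sigma)$ whenever $\mu_\sigma$ is an atom of $\lambda$.

\emph{All priors.} Fix $\pi\in\I_\mu$, $\eta>0$ and a finite set $A\subset\Omega$. Take $\lambda=(1-\epsilon)\pi+\epsilon\rho$, where $\rho\in\I_\mu$ has an atom at each point of $A$. The resulting $G$ satisfies $C_G\le C$ at all priors in $A$, and
\[
(1-\epsilon)C_G(\pi)+\epsilon S(\rho)\ge S(\lambda)\ge S(\pi_{1-\epsilon})=(1-\epsilon)S(\pi).
\]
So $C_G(\pi)\ge S(\pi)-\eta$ for small $\epsilon$. These conditions on $G$ are closed, and $\mathcal K$ is compact by (F1). Hence a single $G$ satisfies them for all $A$ and $\eta$.
\end{proof}

\begin{lem}\label{lem:comp}
Suppose that $\phi(C)=C_H$. Let $w$ be continuous, with $C_w\le C$ and $w+KH$ convex for some $K$. Then $H-w$ is convex.
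\end{lem}

\begin{proof}
The function $G=(w+KH)/(1+K)$ is convex and $C_G\le C$. By Lemma~\ref{lem:dual}, $C_G\le C_H$. So $H-G=(H-w)/(1+K)$ is convex.
\end{proof}

\begin{lem}\label{lem:trunc}
Let $\bar B_{4r}\subset\Omega$, $\mu_\pi\in B_{3r}$ and $t(\pi)=\pi(\Omega\setminus\bar B_{4r})$. There is $\pi'\le\pi$ supported in $\bar B_{4r}$ such that, for all bounded continuous $f$,
\[
|C_f(\pi)-C_f(\pi')|\le(1+2/r)\,t(\pi)\,(\sup f-\inf f).
\]
\end{lem}

\begin{proof}
Let $t=t(\pi)>0$ and $s=\min\{1,2t/r\}$. Pool into one posterior all the mass outside $\bar B_{4r}$ and a fraction $s$ of the mass inside. If $s=1$, this posterior is $\mu_\pi$. Otherwise the pooled mass is at least $s$, and its first moment about $\mu_\pi$ has norm at most $2t(1-s)$. So the pooled posterior is within $r$ of $\mu_\pi$. The mass moved is at most $t+s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

\begin{proof}
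\textbf{Sufficiency.} If $\uC=C_H\le C$, then Lemma~\ref{lem:dual} gives $C_H\le\phi(C)\le\uC=C_H$.

\textbf{Necessity.} Let $\phi(C)=C_H$. Then $C\ge C_H$ and $\uC\ge C_H$. By \eqref{eq:inc}, it remains to show that $H-G$ is convex whenever $G$ is locally below $C$. Fix $p$, and choose $r$ such that $\bar B_{4r}\subset\Omega$ and $C_G\le C$ on structures supported in $\bar B_{4r}$. Since convexity is a local property, it suffices to show that $H-G$ is convex on $B_r$. Write $\mu=\mu_\pi$.

\emph{Case (a).} By Lemma~\ref{lem:dual}, $H-m\|\cdot\|^2$ is convex. Let $\chi:\Omega\to[0,1]$ be smooth, equal to $1$ on $B_{2r}$, and compactly supported in $B_{3r}$. Let
\[
g(\nu)=(\|\nu-p\|^2-r^2)_+^3,\qquad
R(\pi)=\E_\pi\big[\|\nu-\mu\|^2\,\mathbf 1\{\mu\notin B_{2r}\text{ or }\nu\notin B_{2r}\}\big].
\]
The function $g$ is convex and $C^2$. Its Hessian is bounded on $\Omega$ and uniformly positive definite outside $B_{3r/2}$. If $\mu$ or $\nu$ lies outside $B_{2r}$, then at least a fraction $r/4$ of the segment $[\mu,\nu]$ lies outside $B_{3r/2}$. Taylor's formula therefore gives $R\le KC_g$. We claim that
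\begin{equation}\label{eq:cut}
C_{\chi G}(\pi)\le C(\pi)+KC_g(\pi)\qquad\forall\pi\in\I.
\end{equation}

First let $\pi$ be supported in $\bar B_{4r}$. We have the identity
\begin{align*}
C_{\chi G}(\pi)=\chi(\mu)C_G(\pi)&+\E_\pi\big[(\chi(\nu)-\chi(\mu))(G(\nu)-G(\mu))\big]\\
&+G(\mu)\,\E_\pi\big[\chi(\nu)-\chi(\mu)-\nabla\chi(\mu)\cdot(\nu-\mu)\big].
\end{align*}
Both integrands vanish when $\mu,\nu\in B_{2r}$. Both are $O(\|\nu-\mu\|^2)$, because $G$ is Lipschitz on $\bar B_{4r}$. Hence
\begin{equation}\label{eq:prod}
|C_{\chi G}(\pi)-\chi(\mu)C_G(\pi)|\le KR(\pi),
\end{equation}
which gives \eqref{eq:cut} for such $\pi$.

Next let $\pi$ be arbitrary with $\mu\in B_{3r}$. Lemma~\ref{lem:trunc} gives
\[
C_{\chi G}(\pi)\le C(\pi')+KC_g(\pi')+Kt(\pi).
\]
Now \eqref{eq:cut} follows, since $C$ and $C_g$ are monotone and $t(\pi)\le R(\pi)/r^2$. Finally, if $\mu\notin B_{3r}$, then $\chi(\mu)=0$ and $\chi(\nu)\le K\|\nu-\mu\|^2$. So $C_{\chi G}(\pi)\le KR(\pi)$, and the claim is proved.

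With $K$ from \eqref{eq:cut}, the function $w=\chi G-Kg$ satisfies $C_w\le C$. By \eqref{eq:prod}, $\chi G$ becomes convex after adding a multiple of $\|\cdot\|^2$, and so does $-g$. Hence $w$ becomes convex after adding a multiple of $H$. By Lemma~\ref{lem:comp}, $H-w$ is convex. Since $w=G$ on $B_r$, we are done.

\emph{Case (b).} Identify $\Omega$ with an interval and take $p=0$. For convex $F$, the second derivative $F''$ is a measure and
\begin{equation}\label{eq:u}
C_F(\pi)=\int u_\pi\dd F'',\qquad
u_\pi(s)=\begin{cases}\E_\pi(s-\nu)_+&s\le\mu,\\ \E_\pi(\nu-s)_+&s\ge\mu.\end{cases}
\end{equation}
By positivity, $H''$ charges every open interval. Let $J=(-r,r)$, and define convex functions $G_1$ and $g$ by $G_1''=\mathbf 1_JG''$ and $g''=\mathbf 1_{\Omega\setminus J}H''$. Note that $G_1$ is bounded and $C_{G_1}\le C_G$.

If $|\mu|<3r$, Lemma~\ref{lem:trunc} and monotonicity give $C_{G_1}(\pi)\le C(\pi)+Kt(\pi)$. On $(3r,7r/2)$ we have $u_\pi\ge\frac r2\pi(\nu>4r)$, and the symmetric bound holds on the left. So $t(\pi)\le KC_g(\pi)$.

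If $\mu\ge3r$, then $u_\pi$ is nondecreasing up to $3r$. Therefore
\[
C_{G_1}(\pi)\le G''(J)\,u_\pi(r),\qquad C_g(\pi)\ge H''((r,3r))\,u_\pi(r).
\]
The case $\mu\le-3r$ is symmetric.

Thus $w=G_1-Kg$ satisfies $C_w\le C$ for large $K$, and $w+KH$ is convex. By Lemma~\ref{lem:comp}, $H-w$ is convex. Since $w-G$ is affine on $J$, we are done.

\emph{Case (c).} By positivity, $H$ is strictly convex. Fix a binary $\pi$ supported in $B_r$; constants may now depend on $\pi$. For $\eta>0$, take a sequence of acquisitions that costs at most $C_H(\pi)+\eta$ and ends at some $\lambda\ge\pi$. It defines a martingale $Z_0,\dots,Z_T$ with $Z_T\sim\lambda$. Since $C\ge C_H$, we have $\E_\lambda[H]-\E_\pi[H]\le\eta$.

At each of the two posteriors of $\pi$, choose a tangent of $H$. Outside $B_{2r}$, $H$ exceeds these tangents by a positive constant. As $\lambda$ is a mean preserving spread of $\pi$, it follows that $\E[\operatorname{dist}(Z_T,B_{2r})]\le K\eta$. Let $\tau$ be the first time at which $Z$ leaves $B_{3r}$. Doob's inequality gives $\Pr(\tau\le T)\le K\eta$.

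Let $\tilde G$ be the supremum of the tangents of $G$ at points of $\bar B_{4r}$. It is bounded and convex, and it equals $G$ on that ball. By Lemma~\ref{lem:trunc} and monotonicity, each $\sigma$ acquired before $\tau$ satisfies $C_{\tilde G}(\sigma)\le C(\sigma)+Kt(\sigma)$. The expected sum of the terms $t(\sigma)$ is at most $\Pr(\tau\le T)$. Hence
\[
C_G(\pi)\le C_{\tilde G}(\lambda)\le\E[\tilde G(Z_{T\wedge\tau})]-\tilde G(\mu)+K\eta\le C_H(\pi)+K\eta.
\]
Letting $\eta\to0$ shows that $H-G$ is convex on $B_r$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ext}}

Call a positive definite $d\times d$ matrix $A$ \emph{generic} if its entries $(A_{ij})_{i\le j}$ are linearly independent over $\mathbb Q$. For $z\in\Z^d$, let $\ell_z(y)=z^TAy-\frac12z^TAz$, and let
\begin{equation}\label{eq:PA}
P_A(y)=\max_{z\in\Z^d}\ell_z(y)=\tfrac12y^TAy-\min_{z\in\Z^d}\tfrac12(y-z)^TA(y-z).
\end{equation}

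\begin{lem}\label{lem:vor}
If $d\ge2$ and $A$ is generic, then $P_A$ is extremal on $\R^d$.
\end{lem}

\begin{proof}
The cells $\{P_A=\ell_z\}$ are the Voronoi polytopes of $\Z^d$ for the inner product $A$. They tile $\R^d$ face to face. Consider the points $z$ whose cells contain a given face of codimension two. There are at least three of them. They lie in a plane $A$-orthogonal to the face and are equidistant from any point of the face. So they lie on an ellipse, and no three are collinear.

Suppose that there were four, $z_1,\dots,z_4$. Then there are rationals $c_i$, not all zero, with $\sum c_i=0$ and $\sum c_iz_i=0$. Since the $\ell_{z_i}$ agree on the face, $\sum c_iz_i^TAz_i=0$. Genericity gives $\sum c_iz_iz_i^T=0$, so $\sum c_if(z_i)=0$ for every quadratic polynomial $f$. But a product of two affine functions can vanish at any three of the points and not at the fourth. This is a contradiction. Hence exactly three cells meet along the face, and each two of them share a facet.

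A summand $F$ of $P_A$ equals an affine function $f_z$ on each cell. If two cells share a facet, then $f_z-f_{z'}=t_{zz'}(\ell_z-\ell_{z'})$ for some number $t_{zz'}$. Add these identities around a face of codimension two. Since its three points $z$ are affinely independent, the three numbers $t_{zz'}$ are equal. The facets of a polytope of dimension $d\ge2$ are connected through such faces, and the cells are connected through facets. So all $t_{zz'}$ equal one number $t$, and $F-tP_A$ is affine.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
\emph{Step 1: a Baire space.} Let $\mathcal X$ be the set of continuous convex functions $H$ on $\bar\Omega$ with $C_H(\sigma_{\mu,y})\ge\omega(2\|y\|)$ whenever $\mu\pm y\in\Omega$. It is complete in the uniform norm and contains $K\|\cdot\|^2$ for large $K$. Let $H\in\mathcal X$, let $\ell$ be a tangent at $\mu$, and let $y=(\nu-\mu)/2$. Then
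\[
H(\nu)-\ell(\nu)\ge2C_H(\sigma_{\mu+y,y})\ge\omega(\|\nu-\mu\|).
\]
So every member of $\mathcal X$ satisfies the required lower bound. We also need the following stability property.
\begin{itemize}
\item[(S)] For $H\in\mathcal X$ and $\epsilon>0$, there is $\eta>0$ such that $H'+\epsilon\|\cdot\|^2\in\mathcal X$ for every continuous convex $H'$ within $\eta$ of $H$.
\end{itemize}
Indeed, the new function assigns to $\sigma_{\mu,y}$ a cost of at least $(\omega(2\|y\|)-2\eta)_++\epsilon\|y\|^2$. Choose $r_0$ with $\omega(2r)\le\epsilon r^2$ for $r\le r_0$, and take $2\eta=\epsilon r_0^2$.

For an integer $n\geq1$ and structures $\pi,\pi'$ of the form $\sigma_{\mu,y}$ with rational $\mu$ and $y\ne0$, let $\mathcal Z(\pi,\pi',n)$ be the set of $H\in\mathcal X$ having a summand $F$ on $\Omega$ with
\begin{equation}\label{eq:Z}
|C_F(\pi)C_H(\pi')-C_F(\pi')C_H(\pi)|\ge1/n.
\end{equation}
These countably many sets are closed, by (F1). Suppose that $H$ lies in none of them, and let $F$ be a summand. Then $C_F/C_H$ equals a constant $t$ on these structures, so $F-tH$ is affine by continuity. Thus $H$ is extremal. By Baire's theorem, it suffices to show that each $\mathcal Z=\mathcal Z(\pi,\pi',n)$ has empty interior.

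\emph{Step 2: polyhedral approximation.} Every continuous convex function on $\bar\Omega$ is a uniform limit of polynomials whose Hessians are positive definite on $\bar\Omega$. To see this, approximate it by a finite maximum of affine functions, mollify, add a small quadratic, and approximate in $C^2$. Now suppose that $\mathcal Z$ has nonempty interior. By (S), this interior contains such a polynomial $H_0$. Since (S) leaves room for a small quadratic perturbation, we may assume that $A(p)=D^2H_0(p)$ is generic at one point. It is then generic for almost every $p$, because a nonzero polynomial vanishes only on a null set.

Let $U$ be a bounded convex neighborhood of $\bar\Omega$ on which $H_0$ is strongly convex. Let $T_\rho$ be the maximum of the tangents of $H_0$ at the points of $\rho\Z^d\cap U$. For small $\rho$, we have $0\le H_0-T_\rho\le K\rho^2$ on $\bar\Omega$. By (S), there are $\epsilon_k\to0$ and $\rho_k\to0$ with
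\[
H_k=T_{\rho_k}+\epsilon_k\|\cdot\|^2\in\mathcal Z.
\]
Let $F_k$ be a summand of $H_k$ satisfying \eqref{eq:Z}. By (F1), we may assume that $F_k$ converges locally uniformly to a summand $F$ of $H_0$, which also satisfies \eqref{eq:Z}. We obtain a contradiction by showing that $F$ is a multiple of $H_0$ plus an affine function.

\emph{Step 3: the Hessian of $F$ is proportional to $A$.} Let $\zeta_s$ be a standard mollifier of radius $s$. Fix $R\ge1$, and let $M_k=D^2(\zeta_{R\rho_k}*F_k)$. On a compact subset of $\Omega$ and for large $k$,
\[
0\le M_k\le D^2(\zeta_{R\rho_k}*H_k).
\]
The right side is bounded uniformly in $k$, because $|H_0-T_{\rho_k}|\le K\rho_k^2$. Hence $M_k\to D^2F$ weak$^*$ in $L^\infty$ on compact sets.

Fix $p$ such that $A=A(p)$ is generic. Any subsequence has a further subsequence along which $p/\rho_k$ converges to some $y_0$ modulo $\Z^d$. For bounded $y$, strong convexity implies that only lattice points within $O(\rho_k)$ of $p$ matter for $T_{\rho_k}(p+\rho_ky)$. Taylor's formula then gives
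\[
\rho_k^{-2}(H_0-T_{\rho_k})(p+\rho_ky)\to\min_{z\in\Z^d}\tfrac12(y+y_0-z)^TA(y+y_0-z),
\]
locally uniformly in $y\in\R^d$. By \eqref{eq:PA}, $\rho_k^{-2}H_k(p+\rho_ky)$ converges to $P_A(y+y_0)$ after subtracting affine functions. By (F1) and Lemma~\ref{lem:vor}, along a further subsequence $\rho_k^{-2}F_k(p+\rho_ky)$ converges in the same sense to $tP_A(y+y_0)$, for some $t\in[0,1]$. Therefore
\[
M_k(p)\to t\,D^2(\zeta_R*P_A)(y_0)=tA+O(R^{-2}).
\]
The error bound holds because $P_A(y)-\frac12y^TAy$ is bounded, uniformly in $p$.

Let $\Pi_p$ be the orthogonal projection of symmetric matrices onto the orthogonal complement of $A(p)$. We have shown that $\limsup_k\|\Pi_pM_k(p)\|\le KR^{-2}$ for almost every $p$, with $K$ independent of $R$. Weak lower semicontinuity and Fatou's lemma for bounded sequences give
\[
\int_W\|\Pi_pD^2F(p)\|\dd p\le KR^{-2}\qquad\text{for every compact }W\subset\Omega.
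\]
Letting $R\to\infty$, we get $D^2F=\theta A$ for a bounded measurable function $\theta$.

\emph{Step 4: the factor is constant.} The distributional third derivatives of $F$ and of $H_0$ are symmetric. Hence $A_{ij}\partial_l\theta=A_{il}\partial_j\theta$ for all $i,j,l$. Multiplying by $(A^{-1})_{ij}$ and summing over $i$ and $j$ gives $(d-1)\partial_l\theta=0$. Since $d\ge2$, $\theta$ is constant. So $F-\theta H_0$ is affine, contradicting \eqref{eq:Z}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

\begin{proof}
The direction $\Leftarrow$ of \eqref{eq:main} holds for every direct cost. If $|X|=2$, the other direction is Theorem~\ref{thm:1}(b). Suppose that $\limsup\omega(r)/r^2>m>0$ and that $\phi(C)=C_H$ satisfies \eqref{eq:omega}. By (F2), $H-m\|\cdot\|^2$ is convex. So $C\ge C_H\ge mV$, and Theorem~\ref{thm:1}(a) applies.

Now let $|X|\ge3$ and $\omega(r)=o(r^2)$, and take $H$ from Lemma~\ref{lem:ext}. Fix $r>0$. Let $H_\mu$ be the supremum of the tangents of $H$ at beliefs within distance $r$ of $\mu$. It is convex, it is at most $H$, and it equals $H$ within distance $r$ of $\mu$. Define
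\[
C(\pi)=C_H(\pi)+(2N-1)\,C_{H_{\mu_\pi}}(\pi).
\]
This cost is monotone and posterior separable, and $C_H\le C\le2NC_H$. It equals $2NC_H$ near every belief, so $\uC=2NC_H$ by \eqref{eq:inc}. By \eqref{eq:kappa}, $\phi(C)=\kappa C_H$ with $\kappa\ge1$. In particular, $\phi(C)$ is UPS and satisfies \eqref{eq:omega}.

Take an informative $\pi$ whose prior $\mu$ is a point of differentiability of $H$. As $r\to0$, $H_\mu$ converges uniformly to the tangent at $\mu$, so $C(\pi)\to C_H(\pi)$. Hence $\kappa\le2$ for small $r$, and $\uC\ge N\phi(C)$. If $C$ favored incremental evidence, we would have $\uC=\phi(C)$. So \eqref{eq:main} fails.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}

\begin{proof}
Let $\mathcal M$ be the set of measures $G''$ with $G$ locally below $C$. The least upper bound of $m_1,\dots,m_n\in\mathcal M$ equals $\sum\mathbf 1_{A_i}m_i$ for some Borel partition $(A_i)$ of $\Omega$. If $A_i'\subset A_i$ are compact, each belief has a neighborhood that meets at most one of them. So $\sum\mathbf 1_{A_i'}m_i\in\mathcal M$, by \eqref{eq:u}. By inner regularity and \eqref{eq:inc}, $\uC(\pi)$ is the supremum of $\int u_\pi\dd(m_1\vee\dots\vee m_n)$ over finite subsets of $\mathcal M$.

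These measures form an upward directed family. Their setwise supremum $\bar m$ is therefore a measure, and $\uC(\pi)=\int u_\pi\dd\bar m$. If $\uC$ is finite near every belief, then $\bar m$ is locally finite. Thus $\uC=C_H$ with $H''=\bar m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ps}}

\begin{proof}
The condition is necessary because a convex potential is differentiable almost everywhere. For sufficiency, let $f_\mu=D(\cdot\|\mu)$, so that $S=C_{f_\mu}$ at prior $\mu$. Any belief is an atom of a binary structure with prior $\mu$. Splitting that atom, and using monotonicity and \eqref{eq:sub}, shows that $f_\mu$ is convex and that $C_{f_\mu}\le S$ on all of $\I$. By (F1), $S(\sigma_{\mu,y})\le K\|y\|$ when $\mu\pm y$ range over a compact convex set.

Take such $\mu$ and $y$, and let $\mu'=\mu+y$ and $h=f_{\mu'}-f_\mu$. Then $C_h\ge0$ at prior $\mu'$ and $C_h\le0$ at prior $\mu$. So $h$ meets its convex envelope at $\mu'$ and its concave envelope at $\mu$. Hence there are affine functions $\ell'\le h\le\ell$ with $\ell'(\mu')=h(\mu')$ and $\ell(\mu)=h(\mu)$. We have
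\[
(\ell-\ell')(\mu')=(\ell-h)(\mu')\le2C_{\ell-h}(\sigma_{\mu,y})\le2S(\sigma_{\mu,y}).
\]
A nonnegative affine function on $\Omega$ is at most $K$ times its value at $\mu'$, uniformly for $\mu'$ in a compact set. Therefore, for every $\pi$,
\[
|C_{f_{\mu+y}}(\pi)-C_{f_\mu}(\pi)|\le\sup_\Omega(\ell-\ell')\le K\,S(\sigma_{\mu,y}).
\]
So $\mu\mapsto C_{f_\mu}(\pi)$ is locally Lipschitz. By hypothesis its gradient vanishes almost everywhere, so it is constant. Evaluating at $\mu=\mu_\pi$ gives $S=C_{f_{\mu_0}}$ for any fixed $\mu_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:point}}

\begin{proof}
Let $G$ be convex with $C_G\le C$. Suppose that $\varphi$ is $C^2$ and that $G-\varphi$ has a local minimum at $p$. Since $G$ is bounded below, for each $\epsilon>0$ there is $K$ with
\[
G(p+y)\ge G(p)+\nabla\varphi(p)\cdot y+\tfrac12y^TD^2\varphi(p)y-\epsilon\|y\|^2-K\|y\|^4
\]
on all of $\Omega$. Take expectations under structures with prior $p$ and $\Lambda_v\to0$. This gives
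\begin{equation}\label{eq:visc}
\tfrac12v^TD^2\varphi(p)v\le b(p,v).
\end{equation}
In particular, $\frac12v^TD^2G(p)v\le b(p,v)$ wherever $G$ has a second order expansion. By Alexandrov's theorem, this is the case almost everywhere.

Suppose that $b<M$ on a ball. We claim that $u=G-M\|\cdot\|^2$ is concave there. Otherwise there are a segment with direction $v$ and an affine $\ell$ such that $u-\ell$ vanishes at its ends and is negative somewhere between them. Add a large multiple of the squared distance to the line of the segment. The sum has an interior minimum in a thin cylinder around the segment, and \eqref{eq:visc} gives $M\le b$ at that point. This proves the claim. Hence $G$ is locally $C^{1,1}$.

If $\phi(C)$ is posterior separable, this applies to each $f_\mu$ in the previous proof. So $\phi(C)$ is UPS by Proposition~\ref{prop:ps}.

\textbf{Sufficiency.} For $G$ as above, $D^2G\le D^2H$ almost everywhere. The distributional Hessian of $G$ has no singular part, and the singular part for $H$ is positive semi-definite. So $H-G$ is convex, and Lemma~\ref{lem:dual} gives $\phi(C)=C_H$.

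\textbf{Necessity.} Let $\phi(C)=C_H$. Then $C\ge C_H$, so $\frac12v^TD^2H(p)v\le b(p,v)$ almost everywhere. For the reverse inequality, let $0\le\beta<b_*(p,v)$. There is $\eta>0$ such that $C(\pi)\ge\beta V(\pi)$ whenever $\|\mu_\pi-p\|\le\eta$ and $\Lambda_v(\pi)\le\eta$. Put
\[
w(p+y)=\beta(v\cdot y)^2-K(\|y_\perp\|^2+\|y\|^4).
\]
For all vectors $z$ and $y$,
\begin{align*}
\|z+y\|^4-\|z\|^4-4\|z\|^2z\cdot y&=(2z\cdot y+\|y\|^2)^2+2\|z\|^2\|y\|^2\\
&\ge\max\{\|y\|^4/4,\ 2\|z\|^2\|y\|^2\}.
\end{align*}
It follows that
\[
C_w(\pi)\le\big(\beta-K\max\{\Lambda_v(\pi)/4,\ 2\|\mu_\pi-p\|^2\}\big)V(\pi).
\]
So $C_w\le C$ for large $K$. Since $H-m\|\cdot\|^2$ is convex, Lemma~\ref{lem:comp} shows that $H-w$ is convex. Thus $\frac12v^TD^2H(p)v\ge b_*(p,v)$ wherever $H$ has a second order expansion.

Finally, we verify the remark after the proposition. If $B$ locally characterizes a monotone $C$, the structures $\sigma_{p,rv}$ give $b\le v^TB(p)v$. In Lemma~\ref{lem:trunc} we have $t(\pi)\le\Lambda_v(\pi)V(\pi)/r^4$. So, for fixed $r$, the covariance matrix of $\pi'$ divided by $V(\pi)$ tends to $vv^T$ as $\Lambda_v(\pi)\to0$. Since $C(\pi)\ge C(\pi')$ and $r$ is arbitrarily small, $b_*\ge v^TB(p)v$.
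\end{proof}

\subsection{Proof of Proposition~\ref{prop:inv}}

\begin{proof}
Since $\phi(C)\le C$, we have $\underline{\phi(C)}\le\uC$. For the reverse, let $G$ be locally below $C$. Mixing in a small weight of $m\|\cdot\|^2$, we may assume that $G$ is strongly convex. By \eqref{eq:inc}, it suffices to show that $G/(1+\epsilon)$ is locally below $\phi(C)$ for each $\epsilon>0$.

Fix $p$. The upper bound on $C$ makes $G$ of class $C^{1,1}$ around $p$. Subtract its tangent at $p$. Choose $r$ and $L$ such that $G$ is $C^{1,1}$ on $\bar B_{4r}$, $\|\nabla G\|^2\le LG$ there, and $C_G\le C$ on structures supported there. Take $\eta>0$, and take $\tau>0$ so small that $\{G\le\tau\}\subset B_r$. Define $\psi$ by
\[
\psi(0)=0,\qquad\psi'(s)=\min\{1,\ \eta\,(\log(\tau/s))_+\}.
\]
Then $\psi$ is concave, equals the identity near $0$, is constant beyond $\tau$, and takes values in $[0,\tau]$. Also $s\psi''(s)\ge-\eta$. So $w=\psi(G)$ is $C^{1,1}$, and $F=w+\eta L\|\cdot\|^2$ is convex.

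Concavity gives $C_w(\pi)\le\psi'(G(\mu_\pi))C_G(\pi)$, and the right side is zero if $\mu_\pi\notin B_r$. If $\mu_\pi\in B_r$, Lemma~\ref{lem:trunc} gives
\[
C_w(\pi)\le C_G(\pi')+K\tau\,t(\pi)\le C(\pi)+K\tau V(\pi),
\]
where $K$ depends only on $r$. As $C\ge mV$, we get $C_F\le(1+\epsilon)C$ for small $\eta$ and $\tau$. By Lemma~\ref{lem:dual}, $C_F\le(1+\epsilon)\phi(C)$. Since $C_G\le C_F$ near $p$, the first claim follows.

The first claim gives the direction $\Rightarrow$ of the second. Conversely, if $C\ge S$ and $\uC=S$, then $S=\phi(S)\le\phi(C)\le\uC=S$.
\end{proof}

\section{Proofs in Section~\ref{sec:impl}}

Extend functions on $\Omega$ to $\R^X_{++}$ by homogeneity of degree one. This preserves convexity. Products of vectors are taken coordinatewise, $|p|=\sum_ip_i$, and $p_E$ is the restriction of $p$ to $E\subset X$. For $a\in\R^X_{++}$, let $G^a(p)=G(ap)$. If one experiment induces $\pi$ at prior $\mu$ and $\pi^a$ at prior $a\mu/(a\cdot\mu)$, then Bayes' rule gives
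\begin{equation}\label{eq:tilt}
C_{G^a}(\pi)=(a\cdot\mu)\,C_G(\pi^a).
\end{equation}

\begin{lem}\label{lem:split}
Fix a partition of $X$, and let $\mathcal A$ be the space of vectors that are constant on each block. Let $G$ be convex and homogeneous of degree one. Suppose that for each $p$ the map $a\mapsto G(ap)$ is linear on the positive vectors of $\mathcal A$. Then $G(p)=\sum_EG_E(p_E)$, where $E$ ranges over the blocks and each $G_E$ is convex and homogeneous of degree one.
\end{lem}

\begin{proof}
Write $G(ap)=\sum_Ea_EG_E(p)$. Then $G_E(p)=\lim_{t\to0}G(p_E,tp_{X\setminus E})$ is convex. It is homogeneous of degree one in $p_E$ and of degree zero in $p_{X\setminus E}$. A convex $f$ of degree zero on an open orthant satisfies $f(y+ty')\le\frac12f(y)+\frac12f(y')$ for $t>0$. Letting $t\to0$ gives $f(y)\le f(y')$, so $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
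\textbf{Necessity.} Let $C$ be prior independent with $\phi(C)=C_H$.

\emph{Step 1: $H$ is $C^2$.} By \eqref{eq:tilt}, $C_{H^a}\le(\max a)C$. By Lemma~\ref{lem:dual}, $(\max a)H-H^a$ is convex. Applying this to $1/a$ shows that $H^a-(\min a)H$ is also convex. Let $H_\epsilon=\int H^{\exp h}\zeta_\epsilon(h)\dd h$, where $\zeta_\epsilon$ is a mollifier of radius $\epsilon$ on $\R^X$. These functions are smooth and converge to $H$, and $e^{\epsilon+\epsilon'}H_{\epsilon'}-H_\epsilon$ is convex. So their Hessians are locally uniformly Cauchy, and $H$ is $C^2$. The matrix $Q(p)=\operatorname{diag}(p)D^2H(p)\operatorname{diag}(p)$ satisfies
\[
(\min a)\,Q(p)\le Q(ap)\le(\max a)\,Q(p).
\]
Hence its null space $\mathcal N$ does not depend on $p$.

\emph{Step 2: blocks.} Put $i$ and $j$ in the same block if $s_i=s_j$ for all $s\in\mathcal N$. Then $\mathcal N\subset\mathcal A$. Choose $s\in\mathcal N$ with distinct values on distinct blocks, so that the vectors $e^{ts}$, $t\in\R$, span $\mathcal A$. The gradient of $H$ is constant along the curve $pe^{ts}$. The level sets of $\nabla H$ are convex cones, so $\nabla H$ is constant on a relatively open subset of $p\mathcal A$. At a point $q$ of this subset, $D^2H(q)$ annihilates $p\mathcal A=q\mathcal A$. Thus $\mathcal N=\mathcal A$. Lemma~\ref{lem:split} now gives $H=\sum_EH_E$. The matrix $Q$ is block diagonal, and the null space of each block $Q_E$ consists of the constants. So $H_E$ has a positive definite Hessian on the open simplex $\Omega_E$ over $E$.

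\emph{Step 3: $Q_E$ is constant on $\Omega_E$.} Let $|E|\ge2$, $q,q'\in\Omega_E$, $a=q'/q$ and $\epsilon>0$. Extend $a$ by a constant $t$ outside $E$, apply \eqref{eq:tilt}, and let $t\to0$. With $\bar\mu=\mu_E/|\mu_E|$, this gives
\[
C_{H_E^a}(\pi)\le(a\cdot\mu_E)\,C(\pi)\le(a\cdot\bar\mu)\,C(\pi).
\]
Let $L$ be $H_E$ minus its tangent at $q$. Since $a\cdot q=1$, we can choose $\tau>0$ such that $W=\{L\le\tau\}\subset\Omega_E$ is compact and $a\cdot\nu\le1+\epsilon$ on $W$. Let $\theta$ be convex and $C^2$, with $\theta=0$ near $0$ and $\theta'=1$ on $[\tau,\infty)$. Put $g=\theta(L)$ on $\Omega_E$, extend it homogeneously, and let
\[
w=H_E^a/(1+\epsilon)-(\max a)\,g.
\]
If $\bar\mu\in W$, then $C_w(\pi)\le C(\pi)$ because $g$ is convex. If $\bar\mu\notin W$, then $L-g$ attains its maximum over $\Omega_E$ at $\bar\mu$, so $C_{H_E}(\pi)\le C_g(\pi)$. Step~1 gives $C_{H_E^a}\le(\max a)C_{H_E}$, and hence $C_w(\pi)\le0$. In both cases $C_w(\pi)\le C(\pi)$.

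On $\Omega_E$, the Hessians of $g$ and $H_E$ agree outside the compact set $W$. So $w+KH$ is convex for large $K$, and $H-w$ is convex by Lemma~\ref{lem:comp}. Since $g=0$ near $q$, we get $Q_E(q)\ge Q_E(q')/(1+\epsilon)$. Let $\epsilon\to0$, and exchange $q$ and $q'$.

\emph{Step 4: pairs.} We finish by comparing third derivatives, as in \citet{Z}. By Step~3 and homogeneity, $\partial_{ij}H_E(p)=|p|\,Q_{ij}/(p_ip_j)$ on $\R^E_{++}$, for a constant matrix $Q$ whose rows sum to zero. For distinct $i,j,l\in E$, symmetry of third derivatives gives $Q_{ij}/(p_ip_j)=Q_{il}/(p_ip_l)$ for all $p$. So if $|E|\ge3$ then $Q=0$, contrary to Step~2. If $E=\{i,j\}$, integration gives $H_E=\alpha(p_i-p_j)\log(p_i/p_j)$ plus a linear function, with $\alpha>0$. If $E$ is a singleton, $H_E$ is linear.

\textbf{Sufficiency.} Given \eqref{eq:wald}, let $D_{ij}$ be the Kullback--Leibler divergence of $P^i$ from $P^j$. Define the prior independent cost
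\[
C=\max_{\{i,j\}\in\mathcal P}\alpha_{ij}\max\{D_{ij},D_{ji}\},
\]
with $C=0$ if $\mathcal P$ is empty. Then
\[
C_H=\sum_{\{i,j\}\in\mathcal P}\alpha_{ij}(\mu_iD_{ij}+\mu_jD_{ji})\le C.
\]
Let $G$ be convex with $C_G\le C$. Partition $X$ into the pairs of $\mathcal P$ and singletons. Experiments that depend on the state only through its block are free. So Lemma~\ref{lem:split} applies, and $G=\sum_EG_E$.

Take a pair $E=\{i,j\}$ and a structure $\sigma$ on $\Omega_E$. If $E\ne X$, embed it in $\Omega$ by $\nu\mapsto((1-t)\nu,tz)$, with $z$ a fixed full support belief on $X\setminus E$, and let $t\to0$. In either case we obtain $C_{G_E}(\sigma)\le\alpha_{ij}\max\{D_{ij},D_{ji}\}$. For a symmetric split of size $r$, the two divergences agree to second order. So the right side is $C_{H_E}(\sigma)+o(r^2)$, and $H_E-G_E$ is convex by (F2). Hence $C_G\le C_H$, and Lemma~\ref{lem:dual} gives $\phi(C)=C_H$.
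\end{proof}

\end{document}
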